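\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=0.9in, includefoot]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gop}{{\mathbb{G}^{\mathrm{op}}}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\chains}{\mathrm{C}_\bullet}
\newcommand{\coAlg}{\mathrm{coAlg}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Globular sets as coalgebras: a proof by change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Medina-Mardones's theorem that, over an integral domain $R$, chains with their cup-$k$ coproducts embed reflexive globular sets fully faithfully in counital cosymmetric $R$-coalgebras. The idea is to replace each cell by the sum of its iterated targets. In the resulting basis the coproducts are given by a single formula, which reduces the coalgebra relation to one computation and forces every coalgebra map to send basis elements to basis elements. The argument works over any nonzero commutative ring without nontrivial idempotents, and the statement fails over all other commutative rings.
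\end{abstract}

\maketitle

\section{Introduction}

A (reflexive) globular set is a directed graph with cells in all dimensions, related by source, target, and identity operations. The complex $\chains(X)$ of chains on a globular set $X$ discards the identities and retains only the difference between target and source. Medina-Mardones \cite{Med20} equipped it with coproducts
\begin{equation*}
\Delta_k : \chains(X) \to \chains(X) \otimes \chains(X), \qquad k \geq 0,
\end{equation*}
analogous to those of Steenrod \cite{Ste47}, and showed that they restore everything that was lost: over an integral domain, the augmented chain maps respecting them correspond bijectively to the morphisms of globular sets.

The proof in \cite[Section 4]{Med20}, the only one we know of, uses the basis of non-degenerate cells and has two long steps. First, the value of $\Delta_k$ on an $n$-cell depends on how $k$ compares with $n$, and the relation between $\Delta_k$ and $\Delta_{k-1}$ is checked in six cases. Second, a coalgebra map $f$ may send a cell to $0$. The corresponding morphism $F$ is therefore built recursively, and its compatibility with sources and targets requires a nested case analysis, according to which faces $f$ annihilates, followed by a descent through the dimensions.

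Both complications disappear in another basis. To a cell $x$ we attach the inhomogeneous chain $x^+$ obtained by adding up its targets in all dimensions. For example, a single arrow $x : p \to q$ gives the basis $p,\ q,\ q + x$. On such chains $\Delta_k$ has a formula without cases, and we will read off from it that
\begin{equation*}
\Delta_k(x^+) \quad \text{and} \quad x^+ \otimes x^+ \quad \text{agree in bidegree } (k,n) \text{ whenever } k \leq n.
\end{equation*}
Since $x^+ \otimes x^+$ is symmetric, these bidegrees determine it. A coalgebra map $f$ thus respects the ordinary diagonal $x^+ \mapsto x^+ \otimes x^+$, and it cannot send $x^+$ to $0$ because $x^+$ has augmentation $1$. It follows that $f$ restricts to a function between the bases,
\begin{equation*}
\begin{tikzcd}
X \ar[r, dashed, "F"] \ar[d, hook, "(-)^+"'] & Y \ar[d, hook, "(-)^+"] \\
\chains(X) \ar[r, "f"] & \chains(Y),
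\end{tikzcd}
\end{equation*}
and this function is the required morphism.

Our proof is self-contained; references serve only to attribute definitions and ideas. The separate theorem of \cite{Med20} on Street's orientals is not treated here.

\section{Globular sets and their coalgebras}

This section fixes notation, recalls the definitions of \cite{Med20}, and states the theorem. Throughout, $R$ is a commutative ring with unit.

\subsection{Globular sets}

A \textbf{globular set} $X$ consists of sets $X_n$ and maps $s_n, t_n : X_{n+1} \to X_n$ and $i_{n+1} : X_n \to X_{n+1}$, for $n \geq 0$, such that
\begin{equation*}
s_n s_{n+1} = s_n t_{n+1}, \qquad t_n s_{n+1} = t_n t_{n+1}, \qquad s_n i_{n+1} = t_n i_{n+1} = \id.
\end{equation*}
Globular sets and the families of maps respecting this structure form a category $\Set^\Gop$.

As is done for $\omega$-categories in \cite{Str87, Ste04}, we regard the injections $i_n$ as inclusions and write $X$ also for the union of $X_0 \subseteq X_1 \subseteq \cdots$. We set $X_{-1} = \emptyset$. Iterated sources and targets then give retractions $s_k, t_k : X \to X_k$ with
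\begin{equation} \label{equation: globular}
s_k s_n = s_k t_n = s_k, \qquad t_k s_n = t_k t_n = t_k \qquad (k < n).
\end{equation}
Since $X_k$ is the set of fixed points of $t_k$, a morphism of globular sets is the same as a function $F : X \to Y$ commuting with all $s_k$ and $t_k$.

\subsection{Chains}

The \textbf{chains} of $X$ form the augmented differential graded $R$-module $\chains(X) = \bigoplus_{n \geq 0} \mathrm{C}_n(X)$ with
\begin{equation*}
\mathrm{C}_n(X) = R\{X_n\} \,/\, R\{X_{n-1}\}, \qquad \partial [x]_{n+1} = [t_n x]_n - [s_n x]_n, \qquad \varepsilon [x]_0 = 1.
\end{equation*}
Here $[x]_n$ is the class of $x \in X_n$, and $\varepsilon$ vanishes in positive degrees. A morphism $F$ induces the augmented chain map $\chains(F) : [x]_n \mapsto [Fx]_n$. For a chain $c$ we write $c_k$ for its component of degree $k$, so that $c_{-1} = 0$, and $c_{\leq k}$, $c_{>k}$ for the sums of its components in the indicated degrees.

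\subsection{Counital cosymmetric $R$-coalgebras}

Let $(C, \varepsilon)$ be a non-negatively graded augmented differential graded $R$-module. The generator $T$ of $\Sigma_2$ acts on $C \otimes C$ by the chain map $T(a \otimes b) = (-1)^{|a||b|}\, b \otimes a$. We abbreviate $\theta_k = (-1)^k T$ and note that
\begin{equation} \label{equation: theta}
\theta_k^2 = 1, \qquad \theta_{k-1} = -\theta_k, \qquad \theta_k(a \otimes b) = b \otimes a \ \text{ for } a, b \in C_k.
\end{equation}

Let $W$ be the free $R[\Sigma_2]$-resolution of $R$ with one generator $e_k$ in each degree $k \geq 0$, differential $\partial e_k = (1 + \theta_k) e_{k-1}$, and augmentation $\varepsilon_W(e_0) = 1$. The structure of a \textbf{counital cosymmetric $R$-coalgebra} on $(C, \varepsilon)$ is an equivariant chain map $\Delta : W \otimes C \to C \otimes C$ whose composites with $\varepsilon \otimes \id$ and $\id \otimes \varepsilon$ both equal $\varepsilon_W \otimes \id$. Equivalently, it is a family of linear maps $\Delta_k = \Delta(e_k \otimes -)$ of degree $k \geq 0$ satisfying, with $\Delta_{-1} = 0$,
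\begin{gather}
\partial \Delta_k - (-1)^k \Delta_k \partial = (1 + \theta_k) \Delta_{k-1}, \label{equation: cosymmetry} \\
(\varepsilon \otimes \id) \Delta_k = (\id \otimes \varepsilon) \Delta_k = \delta_{k,0}\, \id. \label{equation: counit}
\end{gather}
A \textbf{coalgebra map} is an augmented chain map $f$ with $\Delta_k f = (f \otimes f) \Delta_k$ for all $k$. The resulting category is $\coAlg_R$.

\subsection{Globular $R$-coalgebras}

\begin{definition}[{\cite[Definition 3]{Med20}}] \label{definition: globular coalgebra}
The \textbf{globular $R$-coalgebra} of $X$ is $(\chains(X), \Delta, \varepsilon)$, where for $x \in X_n$
\begin{equation*}
\Delta_k [x]_n =
\begin{cases}
0 & n < k, \\
[x]_n \otimes [x]_n & n = k, \\
[t_k x]_k \otimes [x]_n + (-1)^{(n+1)k}\, [x]_n \otimes [s_k x]_k & n > k.
\end{cases}
\end{equation*}
\end{definition}

Every term has $[x]_n$ as a factor, so these maps are well defined on the quotient $\mathrm{C}_n(X)$. For integral domains the following statement is \cite[Theorem 4]{Med20}.

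\begin{theorem} \label{theorem: main}
Let $R$ be an integral domain or, more generally, a nonzero commutative ring whose only idempotents are $0$ and $1$. Then $X \mapsto (\chains(X), \Delta, \varepsilon)$ defines a fully faithful functor $\Set^\Gop \to \coAlg_R$.
\end{theorem}

We prove it in Section \ref{section: proof}.

\begin{remark}
The hypothesis on $R$ is necessary. Let $X = X_0 = \{x\}$ and $Y = Y_0 = \{y, z\}$. If $R = 0$, the two morphisms $X \to Y$ induce the same map. If $e \neq 0, 1$ is idempotent, then $[x]_0 \mapsto e[y]_0 + (1-e)[z]_0$ is a coalgebra map induced by neither.
\end{remark}

\section{Total sources and targets}

Here we introduce the new basis and express the coproducts in it. The ring $R$ is arbitrary.

\begin{definition}
The \textbf{total source} and \textbf{total target} of $x \in X$ are the chains
\begin{equation*}
x^- = \sum_{k \geq 0}\, [s_k x]_k \qquad \text{and} \qquad x^+ = \sum_{k \geq 0}\, [t_k x]_k.
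\end{equation*}
\end{definition}

The sums are finite, since $x \in X_{k-1}$ implies $x^\pm_k = [x]_k = 0$. Notice that $\varepsilon(x^\pm) = 1$.

The sequence of components $(x_0^-, x_0^+, x_1^-, x_1^+, \dots)$ is the one Steiner assigns to a cell of an $\omega$-category \cite[Definition 2.9]{Ste04}, and parts i)--iii) of the next lemma adapt his observations about it. Part iv) is a form of the splitting behind the linear globular Dold--Kan correspondence; see \cite{Bou90, BH03} and \cite[Propositions 2.7 and 3.3]{Ste04}.

\begin{lemma} \label{lemma: basis}
Let $X$ be a globular set, $x \in X$, and $k \geq 0$.
\begin{enumerate}[i)]
\item $(t_k x)^+ = x^+_{\leq k}$ and $(s_k x)^- = x^-_{\leq k}$.
\item $\partial x_k^+ = \partial x_k^- = x_{k-1}^+ - x_{k-1}^-$, and hence $\partial x^+ = x^+ - x^-$.
\item $\chains(F)(x^\pm) = (Fx)^\pm$ for every morphism $F : X \to Y$.
\item Each of the families $(x^+)_{x \in X}$ and $(x^-)_{x \in X}$ is a basis of $\chains(X)$.
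\end{enumerate}
\end{lemma}

\begin{proof}
Parts i) and ii) follow from (\ref{equation: globular}) and the fact that $s_k$ and $t_k$ are retractions onto $X_k$. Part iii) holds because $F$ commutes with $s_k$ and $t_k$. For iv), the classes $[x]_n$ with $n \geq 0$ and $x \in X_n \setminus X_{n-1}$ form a basis indexed by $X$. For such $x$ the chain $x^\pm$ is $[x]_n$ plus terms of lower degree, so the change of basis is unitriangular.
\end{proof}

\begin{lemma}
For $x \in X$, $\eta \in \{+,-\}$, and $k \geq -1$,
\begin{equation} \label{equation: formula}
\Delta_k (x^\eta) = x_k^\eta \otimes x_k^\eta \,+\, x_k^+ \otimes x^\eta_{>k} \,+\, \theta_k \big( x_k^- \otimes x^\eta_{>k} \big).
\end{equation}
\end{lemma}

\begin{proof}
Both sides vanish for $k = -1$. Otherwise, apply Definition \ref{definition: globular coalgebra} to each component $x_n^\eta$ and add. The components with $n \leq k$ contribute $x_k^\eta \otimes x_k^\eta$. By (\ref{equation: globular}), a component with $n > k$ contributes
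\begin{equation*}
x_k^+ \otimes x_n^\eta + (-1)^{(n+1)k}\, x_n^\eta \otimes x_k^- \,=\, x_k^+ \otimes x_n^\eta + \theta_k \big( x_k^- \otimes x_n^\eta \big). \qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{theorem: main}} \label{section: proof}

Lemma \ref{lemma: functor} below shows that the functor is well defined, over any $R$, and Lemma \ref{lemma: bijection} that it is fully faithful.

\begin{lemma} \label{lemma: functor}
The maps $\Delta_k$ on $\chains(X)$ satisfy (\ref{equation: cosymmetry}) and (\ref{equation: counit}), and every $\chains(F)$ is a coalgebra map.
\end{lemma}

\begin{proof}
It suffices to check each identity on a basis element $x^+$. The claim about $\chains(F)$ follows from (\ref{equation: formula}) and Lemma \ref{lemma: basis}\,iii). Identity (\ref{equation: counit}) holds because $\Delta_0(x^+) = x_0^+ \otimes x^+ + x^+_{>0} \otimes x_0^-$, while for $k > 0$ no tensor factor in (\ref{equation: formula}) has a component of degree $0$.

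For (\ref{equation: cosymmetry}), put $a = x_k^+$, $b = x_k^-$, and $u = x^+_{>k}$, so that
\begin{equation*}
\Delta_k(x^+) = a \otimes a + a \otimes u + \theta_k(b \otimes u).
\end{equation*}
Lemma \ref{lemma: basis}\,ii) gives $\partial u = (a - b) + (x^+_{>k} - x^-_{>k})$, and (\ref{equation: theta}) gives $a \otimes a - b \otimes b = a \otimes (a-b) + \theta_k \big( b \otimes (a-b) \big)$. Subtracting the two instances of (\ref{equation: formula}) therefore yields
\begin{equation*}
\Delta_k (\partial x^+) = \Delta_k(x^+) - \Delta_k(x^-) = a \otimes \partial u + \theta_k(b \otimes \partial u).
\end{equation*}
By the Leibniz rule and $\partial a = \partial b = x_{k-1}^+ - x_{k-1}^-$,
\begin{equation*}
\begin{split}
\partial \Delta_k(x^+) - (-1)^k \Delta_k(\partial x^+)
&= \partial(a \otimes a) + \partial a \otimes u + \theta_k(\partial b \otimes u) \\
&= (1 + \theta_k) \big( \partial a \otimes (a + u) \big) \\
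&= (1 + \theta_k) \big( (x_{k-1}^+ - x_{k-1}^-) \otimes x^+_{>k-1} \big) \\
&= (1 + \theta_k) \Delta_{k-1}(x^+).
\end{split}
\end{equation*}
The last step is (\ref{equation: formula}) for $k-1$: by (\ref{equation: theta}), the operator $1 + \theta_k$ annihilates $x_{k-1}^+ \otimes x_{k-1}^+$ and satisfies $(1 + \theta_k)\theta_{k-1} = -(1 + \theta_k)$.
\end{proof}

\begin{lemma} \label{lemma: bijection}
Let $R$ be as in Theorem \ref{theorem: main}. Every coalgebra map $f : \chains(X) \to \chains(Y)$ equals $\chains(F)$ for exactly one morphism $F : X \to Y$.
\end{lemma}

\begin{proof}
For $0 \leq k \leq n$ let $\pi_{k,n}$ be the projection of $\chains \otimes \chains$ onto $\mathrm{C}_k \otimes \mathrm{C}_n$; it commutes with $f \otimes f$. By (\ref{equation: formula}), every cell $z$ of $X$ or $Y$ satisfies
\begin{equation} \label{equation: diagonal}
\pi_{k,n} \Delta_k(z^+) = z_k^+ \otimes z_n^+ = \pi_{k,n}(z^+ \otimes z^+).
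\end{equation}
Fix $x \in X$ and write $f(x^+) = \sum_{y \in Y} r_y\, y^+$. Applying $\pi_{k,n}$ to $(f \otimes f) \Delta_k(x^+) = \sum_y r_y\, \Delta_k(y^+)$ shows that
\begin{equation*}
f(x^+) \otimes f(x^+) = \sum_{y \in Y} r_y\; y^+ \otimes y^+
\end{equation*}
holds in every bidegree $(k,n)$ with $k \leq n$. Both sides are invariant under the unsigned flip $c \otimes c' \mapsto c' \otimes c$, so it holds in all bidegrees. Comparing coefficients gives $r_y^2 = r_y$ and $r_y r_{y'} = 0$ for $y \neq y'$. Moreover, $\sum_y r_y = \varepsilon f(x^+) = 1$. By the hypothesis on $R$, one $r_y$ equals $1$ and the others vanish. Hence there is a unique function $F : X \to Y$ with
\begin{equation*}
(Fx)^+ = f(x^+) \qquad \text{for all } x \in X.
\end{equation*}

By Lemma \ref{lemma: basis}\,iii) and iv), a morphism induces $f$ if and only if it equals $F$. It remains to see that $F$ is a morphism. Applying $\id - \partial$ to the last equation gives $(Fx)^- = f(x^-)$, by Lemma \ref{lemma: basis}\,ii). As $f$ preserves degrees, Lemma \ref{lemma: basis}\,i) gives
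\begin{align*}
(F t_k x)^+ &= f(x^+_{\leq k}) = (Fx)^+_{\leq k} = (t_k F x)^+, \\
(F s_k x)^- &= f(x^-_{\leq k}) = (Fx)^-_{\leq k} = (s_k F x)^-.
\end{align*}
By Lemma \ref{lemma: basis}\,iv), $F t_k = t_k F$ and $F s_k = s_k F$.
\end{proof}

\begin{remark}
The comparison of coefficients above is the classical argument identifying the group-like elements in the coalgebra spanned by a set; compare \cite{Swe69}. In \cite[Lemma 9]{Med20} it is applied one degree at a time, to $\Delta_n : \mathrm{C}_n \to \mathrm{C}_n \otimes \mathrm{C}_n$, and shows that a cell goes to a cell or to $0$; the lower coproducts are then used to compare faces. Smith \cite{Smi14} had used the same dichotomy for ordered simplicial complexes. What we add is (\ref{equation: formula}) and its consequence (\ref{equation: diagonal}), which allow the argument to be applied once, to all degrees together. Triangular changes of basis producing group-like elements also appear, in connection with other equivalences of Dold--Kan type, in work of Garner and Street \cite{GS15}.
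\end{remark}

\end{document}
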